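\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\ls}[2]{\left[\begin{array}{*{#1}{c}}#2\end{array}\right]}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fact}[2]{\begin{quote}\textbf{(#1)}\ \emph{#2}\end{quote}}

\title{A trade of nearly logarithmic size in every Latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A trade in a Latin square is the set of entries in which it differs from
some other Latin square. The critical sets of the square are the minimal
sets that meet every trade. We prove that every Latin square of order $n$
has a trade with $O(\log n\,(\log\log n)^{20})$ entries. The cyclic square
of prime order $n$ has no trade with fewer than $e\ln n$ entries, so the
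bound is best possible apart from the power of $\log\log n$. Up to that
factor it confirms a conjecture of Cavenagh. The best published bound was
$8\sqrt n$, due to Cavenagh and Ramadurai. For large $n$ the trade can be
made to avoid any $n^2/(\log n)^4$ prescribed entries. The proof follows a
random walk on short cyclic sequences of rows, columns and symbols, and its
tools are independence, the pigeonhole principle and the Cauchy--Schwarz
inequality.
\end{abstract}

\section{Definitions and results}\label{sec:defs}
We regard a \emph{Latin square} $L$ of order $n$ as a set of $n^2$
\emph{entries}, each consisting of a row, a column and a symbol. Rows,
columns and symbols are called \emph{lines}, of \emph{types} $0,1,2\in\Z_3$
respectively. The Latin property says that two lines $x,y$ of different
types lie in exactly one entry. We write $[x,y]$ for that entry and $x*y$
for its third line. For fixed $y$, the map $x\mapsto x*y$ is a bijection
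between the lines of the other two types, and $(x*y)*y=x$.

A \emph{trade} in $L$ is a set $L\setminus L'$, where $L'$ is a different
Latin square on the same lines. A trade of size four is an
\emph{intercalate}. Let $d(L)$ be the size of the smallest trade in $L$,
that is, the least number of cells that must be changed to reach another
Latin square. A set of entries determines $L$ exactly when it meets every
trade, and a minimal such set is a \emph{critical set}. We write $B_n$ for
the addition table of $\Z_n$, and $\log$ for the logarithm to base two.

\paragraph{Historical context.}
Bean~\cite{Bean} recently proved that the smallest critical set of order
$n$ has $\lfloor n^2/4\rfloor$ entries. Thus any smaller set of entries
misses some trade. That argument is a parity count, and it gives no bound
on the size of the trade.

The size of the smallest trade was first studied for group tables.
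Dr\'apal and Kepka~\cite{DK} proved that $d(B_n)\ge e\ln p+3$, where $p$ is
the least prime dividing $n$; see also Cavenagh~\cite{Cav}.
Szabados~\cite{Sz} proved that $d(B_n)\le5\log n$. Cavenagh conjectured
that $d(L)=O(\log n)$ for \emph{every} Latin square of order $n$; see
\cite[Conjecture~1.1]{CR}. Exchanging two rows gives $d(L)\le2n$, and
Cavenagh and Ramadurai~\cite{CR} improved this to $8\sqrt n$. Bean and
Cavenagh~\cite{BC} record this bound in their recent study of sets that
meet every trade several times.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that every Latin square $L$ of order
$n\ge4$ satisfies
\[
 d(L)\le K\log n\,(\log\log n)^{20}.
\]
\end{theorem}

\begin{theorem}\label{thm:avoid}
Let $n$ be sufficiently large, and let $A$ be a set of at most
$n^2/(\log n)^4$ entries of a Latin square $L$ of order $n$. Then $L$ has a
trade of size at most $K\log n\,(\log\log n)^{20}$ that is disjoint from
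$A$. Consequently $L$ has at least $n^2/(\log n)^6$ pairwise disjoint
trades within this size bound.
\end{theorem}

For prime $n$, Theorem~\ref{thm:main} and the Dr\'apal--Kepka bound show
that the largest value of $d(L)$ is $(\log n)^{1+o(1)}$. We do not prove
Cavenagh's conjecture in full, and we have not tried to reduce the exponent
$20$. The extra factor is spent on ensuring that no entry is used twice.
If repetition is allowed, the conjectured order holds.

\begin{theorem}\label{thm:multi}
For every Latin square $L$ of order $n\ge2$ there are a nonempty multiset
of at most $16\log n+O(1)$ row-column-symbol triples outside $L$, and a
multiset of entries of $L$, that cover each pair of lines equally often.
\end{theorem}

Section~\ref{sec:rings} turns closed walks of a certain kind into trades.
Sections~\ref{sec:reverse} and~\ref{sec:walk} set up a random walk, and
Sections~\ref{sec:tokens} to~\ref{sec:far} show that it seldom uses an
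entry twice. Section~\ref{sec:proof} finds a closed walk and proves
Theorems~\ref{thm:main} and~\ref{thm:avoid}. Section~\ref{sec:multi} proves
Theorem~\ref{thm:multi} and can be read on its own.

\section{Rings and flips: an example of order three}\label{sec:rings}
A \emph{ring} is a cyclic sequence $X=(x_i)_{i\in\Z_m}$ of lines in which
neighbours have different types. We call $x_i$ the \emph{label} at position
$i$. The edge $(i,i+1)$ \emph{rises} if the type of $x_{i+1}$ is one more
than the type of $x_i$, and otherwise it \emph{falls}. A position is a
\emph{valley} if the edge on its left falls and the edge on its right
rises, and a \emph{peak} in the opposite case. At a valley or a peak the
two neighbours have the same type, and we can make either of two changes:
\[
 \text{the \emph{left flip} } x_i\mapsto x_i*x_{i-1},\qquad
 \text{the \emph{right flip} } x_i\mapsto x_i*x_{i+1}.
\]
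Each flip exchanges valley and peak, and repeating it undoes it.

A \emph{forward flip} is a left flip at a valley or a right flip at a peak.
So it replaces a label $x$ by $x'=x*f$, where $f$ is the neighbour across
the falling edge. Let $g$ be the other neighbour. We say that the flip
\emph{uses} the entry $\{x,x',f\}$ and \emph{creates} the triple
$\{x,x',g\}$. The entry used is given by the two labels on a falling edge
just before the flip. It is also given by the two labels on the same edge,
which now rises, just after the flip.

For example, write $r_i,c_i,s_i$ for the lines of $B_3$, and take the ring
$(c_0,r_0,c_1,r_1)$. Six forward flips at its second position give
\[
 r_0\to s_0\to r_2\to s_2\to r_1\to s_1\to r_0
\]
and restore the ring. They use the six entries of the first two columns.
Replacing these by the six triples created gives
\[
 \ls{3}{0&1&2\\1&2&0\\2&0&1}\longrightarrow\ls{3}{1&0&2\\2&1&0\\0&2&1}.
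\]
The same happens in general.

\fact{A}{If a nonempty sequence of forward flips returns a ring to itself
and uses no entry twice, then the entries it uses form a trade.}

To prove this, work with formal sums of unordered pairs of lines. For a
triple $E$, let $\partial E$ be the sum of its three pairs. For a ring $X$,
let $\partial X$ be the sum of the pairs on rising edges minus the sum of
the pairs on falling edges. A forward flip changes $\partial X$ by
\[
 \{f,x'\}+\{f,x\}-\{g,x'\}-\{g,x\}
 =\partial\{x,x',f\}-\partial\{x,x',g\}.
\]
These changes add up to zero. So the created triples cover exactly the
pairs covered by the used entries, once each, and exchanging them gives a
Latin square.

It remains to see that no created triple lies in $L$, that is, that $f\ne g$
at every flip. If $f=g$, the new falling edge carries a pair from the entry
just used. Read the sequence cyclically. The next flip at either end of
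that edge is a different flip, since a position that is flipped at all is
flipped at least twice. It uses the same entry, contrary to assumption.

\section{Reversing a ring in few moves}\label{sec:reverse}
From now on $m$ is large and even. Let $\Omega$ be the set of rings in
which peaks and valleys alternate. It has six \emph{classes}, according to
the parity of the peaks and the type of the valleys, so $N=|\Omega|=6n^m$.
The following sequences of forward flips are permutations of $\Omega$:
\begin{itemize}
\item the \emph{up layer} $U$, a left flip at every valley;
\item the \emph{down layer} $D$, a right flip at every peak;
\item the \emph{twist} $\kappa_j$, two successive forward flips at
position $j$.
\end{itemize}
Products are read from left to right. The \emph{basic moves} are $U$, the
twists, and their inverses. Twisting all the peaks has the effect $DU$, so
on each class $D$ is a product of $O(m)$ basic moves. Let $\rho$ be the
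\emph{reversal} of a ring, $(\rho X)_i=x_{1-i}$.

\fact{B}{On each class, $\rho$ is a product of $O(m^3)$ basic moves.}

Suppose that the peaks are even and the valleys have type $a$; odd peaks
are treated in the same way. The falling edge $(2i,2i+1)$ determines an
entry $p^i$, and a ring in this class is just a cyclic list of $m/2$
arbitrary entries. Write $p_b$ for the line of type $b$ in an entry $p$.
Then $x_{2i}=p^i_{a+1}$ and $x_{2i+1}=p^i_a$.

Let $\tau$ consist of $U$ followed by right flips at all even positions.
It is $UU$ followed by the inverse twists at the peaks, so it is a product
of $O(m)$ basic moves. It keeps the list of entries and changes $a$ to
$a+2$.

A \emph{slide} replaces an entry $[x,y]$ of the list by $[x,y*z]$, where
$z$ is the line of an adjacent entry that has the same type as $x$. The
moves $\kappa_{2i+1}^{\pm1}$ are the two slides of $p^i$ that keep its line
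of type $a+1$ and borrow $z$ from $p^{i+1}$. The moves $\kappa_{2i}^{\pm1}$
are the two that keep its line of type $a$ and borrow $z$ from $p^{i-1}$.
Conjugating by $\tau$ and $\tau^2$ gives all the other slides. So every
slide is a product of $O(m)$ basic moves.

Twelve slides exchange two adjacent entries. Let $o,p,q,o'$ be consecutive
entries, and put
\[
 e=p_0*q_1,\qquad f=p_1*o_2,\qquad g=p_0*o'_2,\qquad h=q_0*p_1.
\]
These lines have types $2,0,1,2$. In each step below, the line that is kept
is written first.
\[
\begin{array}{c|c|c|c}
 \text{step}&\text{line borrowed}&\text{left entry}&\text{right entry}\\\hline
 &&[p_0,p_1]&[q_1,q_2]\\
 1&q_1&[p_1,e]&\\
 2&e&&[q_2,p_0]\\
 3&o_2&[e,f]&\\
 4&p_0&[f,q_1]&\\
 5&o'_2&&[q_2,g]\\
 6&q_1&&[g,q_0]\\
 7&q_0&[f,q_2]&\\
 8&o_2&[q_2,p_1]&\\
 9&p_1&&[g,h]\\
 10&h&[q_2,q_0]&\\
 11&o'_2&&[h,p_0]\\
 12&q_0&&[p_0,p_1]
\end{array}
\]
The left entry ends as $q$ and the right entry as $p$. Hence $O(m^2)$
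slides replace every $p^i$ by $p^{-i}$. A further $\tau U$ puts $p^{-i}_a$
at position $2i$ and $p^{-i}_{a+1}$ at position $2i+1$. This is the ring
$\rho X$, and (B) follows.

\section{The random walk}\label{sec:walk}
Until the end of Section~\ref{sec:proof}, let $n$, $L$ and $A$ be as in
Theorem~\ref{thm:avoid}. We may assume that every intercalate meets $A$,
since otherwise there is a trade of the required kind. Put
\[
 R=\lceil40\log\log n\rceil,\qquad w=40R,\qquad \Delta=2w,\qquad m=10^5R^2.
\]

We call $U$ and $D$ \emph{plain} layers, and we need two random layers as
well. In a \emph{choice layer} $C$, each valley is independently declared
\emph{early} or \emph{late}, with probability $1/2$ each. We twist the
early positions, apply $D$, and then twist the late positions. This takes
five \emph{steps}:
\[
 \text{early left flips},\quad\text{early right flips},\quad D,\quad
 \text{late right flips},\quad\text{late left flips}.
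\]
The layer $Z$ has $m+2$ equally likely outcomes: nothing, $U$, or $U_j$ for
some $j\in\Z_m$. Here $U_j$ is $\kappa_jU$ if $j$ is a valley, in which case
we call it \emph{twisted} and count three steps. Otherwise $U_j$ is $U$.

With all random layers independent, define
\[
 F=U^6(CU^6)^{wR},\qquad
 H=D^\Delta\,U\,F\,U^\Delta ZU^\Delta\,F\,U\,D^\Delta .
\]
Every sequence of forward flips has a \emph{mirror image}: reverse the
order of the flips, move position $i$ to $1-i$, and exchange left and right
flips. This again consists of forward flips. If the original permutation is
$h$, the new one is $\rho h^{-1}\rho$. A \emph{period} of the walk is $H$
followed by an independent copy of its mirror image $\widetilde H$. The
transition matrix $P$ of a period is an average of permutation matrices,
and
\begin{equation}\label{eq:sym}
 P=H\rho H^{\mathsf T}\rho,\qquad\text{so that}\qquad
 P^{\mathsf T}=\rho P\rho .
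\end{equation}
A period has at most $2000R^2$ steps, and hence at most $m^2$ pairs (step,
position) at which a flip can occur.

The copies of $F$ and $\widetilde F$ are called \emph{phases}. The layers
between consecutive phases form a \emph{connector}. The connector after a
copy of $F$ is
\[
 U^\Delta ZU^\Delta\qquad\text{or}\qquad UD^\Delta U^\Delta D,
\]
and those after $\widetilde F$ are obtained by exchanging left and right.
The \emph{opening} of a phase is the part before its $(R+1)$th choice layer.

\paragraph{Two symmetries.}
Reversing the cyclic order of the three types exchanges peaks and valleys.
If we also exchange left and right, forward flips remain forward, and
$\widetilde H$ takes the form of $H$. If instead we also run time
backwards, forward flips again remain forward, and $H$ keeps its form, with
early and late exchanged. We call these symmetries \emph{reflection} and
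\emph{time reversal}. An estimate proved for all Latin squares therefore
holds after either of them.

\paragraph{Two conventions.}
Fix the class of the starting ring and all the random choices, and let the
starting labels be independent and uniform. Every flip is a bijection, so
the labels are independent and uniform at every later moment. In
particular, the entry used by a given flip is uniform in $L$.

In one step a label is affected only by its neighbours. Given two flips in
two consecutive periods, we can cut the ring at distance at least
$2\cdot10^4R^2$ from both without affecting the entries they use. In
Sections~\ref{sec:tokens} to~\ref{sec:far} we therefore replace the ring by
a two-way infinite sequence of independent uniform labels, and speak of all
the labels to the right of a position.

\paragraph{What has to be shown.}
Put $\gamma=(w2^{-R}+1/n)^{1/2}$, so that $\gamma\le(\log n)^{-19}$. Run two
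periods from a uniformly random $X\in\Omega$. The next three sections prove
that
\begin{gather}
 \mathbb E_X\ \max_{E\in L}\ \Pr(\text{the second period uses }E\mid X)
 \le m^2\gamma,\label{eq:spread}\\
 \Pr(\text{an entry is used twice, or an entry of $A$ is used})
 \le4m^4\gamma+2m^2|A|/n^2.\label{eq:repeat}
\end{gather}

\section{Following tokens}\label{sec:tokens}
Consider $H$, together with the layers $DU^\Delta$ before it and
$U^\Delta D$ after it. Ignore for a moment the second left flip at a
twisted position of $Z$. The other left flips come in rounds, one for each
up layer and each choice layer. Since $\Delta$ is even, the rounds flip all
even and all odd positions alternately.

Put a \emph{token} on each position that the first round does not flip.
When a left flip occurs immediately to the right of a token, move the token
there. Each round moves every token once. Between layers, every edge has
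exactly one token on it, and the positions of the tokens do not depend on
the early and late choices. A token \emph{carries} the label at its
position.

No left flip occurs under a token, except the one we ignored. We say that
this flip \emph{breaks} the token. The broken token goes on moving with the
others. Inspection of a single flip gives the following rule.

\fact{C}{The labels to the right of a token after a flip are functions of
those to its right before the flip. When these are fixed, the token's new
label is a bijective function of its old label, unless the flip breaks it.}

Even a broken token carries a function of its label, and of the labels to
its right, at the start of $Z$.

\subsection{Every entry contains a carried label}\label{sec:carried}
A left flip that moves a token uses an entry containing both the old and
the new label of that token. A right flip at $i$ uses the labels at $i$ and
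$i+1$. One of these is carried by a token, except possibly for a late right
flip. In that case the label at $i$ was carried by a token at the start of
the preceding up layer.

The three entries used at a twisted position contain labels that the token
carried, from the start of $Z$ onwards, before it broke. In the rest of that
connector, each move of the broken token reads a label left behind by the
next token to its right. So every entry in or after $Z$ in the connector
contains a label carried by an unbroken token, no earlier than the start of
$Z$.

\subsection{Fresh tokens}\label{sec:fresh}
Fix all the choices, and let $\xi$ be a function of the starting labels. A
token is \emph{fresh for} $\xi$ if its label is uniform conditional on $\xi$
and on all the labels to its right. By (C), a fresh token stays fresh until
it is broken. If an entry $E'$ contains a label that a token carried while
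it was fresh for an entry $E$, then $\Pr(E=E')\le1/n$.

\fact{D}{Let $E$ be the entry used by some flip. If the flip is in a plain
up layer and the next layer is also a plain up layer, then after that next
layer all tokens are fresh for $E$. If the flip is in a choice layer or in
the layer just before one, then all tokens are fresh for $E$ five layers
after that choice layer.}

Just after the flip, $E$ is given by the labels on an edge $(i,i+1)$. Every
token outside this edge is fresh, because the labels are independent. A
token on the edge is also fresh once it lies to the right of all the
current labels that are needed to recover $E$. Undoing a left flip never
requires a label further to the right. In the first case, the only token on
the edge is at $i+1$, and the next layer takes it to $i+2$. In the second
case there are at most three steps of right flips to undo, so $E$ is a
function of the labels at positions at most $i+4$. Five up layers take any
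token on the edge to position at least $i+5$. This proves (D).

\subsection{Packing tokens into a window}\label{sec:pack}
Consider a phase $F$, the connector after it, and an entry $E'$ used in the
opening of the next phase. Its flip comes at most $18R$ steps after the
last up layer of the connector. So $E'$ is a function of the labels, just
after that layer, in a window $J=\{l,\ldots,l+w-1\}$, and we may take $l$ to
be a peak. Since $E'$ is uniform, each entry of $L$ arises from exactly
$n^{w-2}$ labellings of $J$.

Let $T_1$ be the token at $l$, and let $T_2,\ldots,T_w$ be the next tokens
to its right. In the first run $U^\Delta$ of the connector, postpone the
last $k-1$ moves of $T_k$, for each $k$, until the rest of the run is done.
This only reorders commuting flips: a move of $T_k$ has to wait only for
moves made by $T_k$ and $T_{k+1}$ in earlier layers. Just before the
postponed moves, $T_1,\ldots,T_w$ occupy consecutive positions. Call their
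labels at this moment the \emph{packed labels}.

\fact{E}{Fix the labels to the right of $T_w$ at this moment. Then $E'$ is
a function of the $w$ packed labels, and each value of $E'$ arises from at
most $n^{w-1}$ of their $n^w$ values.}

The first assertion follows from (C) and the remark after it. For the
second, undo the last up layers of the connector one at a time. The labels
on $J$ determine the label at position $l+k-1$ as it was $k-1$ layers before
the end of the last run. At that time this label was carried by $T_k$.

Now use (C) to recover the packed labels of $T_w,T_{w-1},\ldots,T_1$ in
turn. Each is determined by those already found, except that a broken token
allows up to $n$ possibilities. At most one token is broken in the
connector. So each labelling of $J$ arises at most $n$ times, and (E)
follows.

\section{Two flips that are close in time}\label{sec:near}
Fix all the choices. Let $E$ and $E'$ be the entries used by two different
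flips, with $E$ used first.

\fact{F}{Suppose that the flips lie in one phase, or in one connector, or
in a phase and an adjacent connector, or in a phase and the opening of the
next phase. Then the probability that $E=E'$ and no entry of $A$ is used is
at most $1/n$.}

Except in one case, we find a line of one entry that is uniform conditional
on the other entry. This is immediate if the flips lie in the same plain
layer or in consecutive plain layers, because the entries are then given by
different edges of one ring.

\subsection{A phase and what follows it}
Suppose that one flip is in a phase and the other is outside it. By the two
symmetries, we may assume that $E$ is used in a copy of $F$, and $E'$ in the
next connector or the next opening. The phase ends with six up layers and
the connector begins with another. By (D), all tokens are fresh for $E$
after the first layer of the connector.

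If $E'$ is used in the connector, Section~\ref{sec:carried} shows that it
contains the label of a fresh token. Suppose that it is used in the
opening. Revealing the packed labels from right to left shows that they are
jointly uniform, conditional on $E$ and on the labels to their right. So
(E) gives the bound.

\subsection{Inside a phase}
By reflection we may assume that the phase is $F$. If the layer of $E$ is
plain and is followed by a plain layer, then (D) and
Section~\ref{sec:carried} deal with every $E'$ in a later layer, unless it
is used in a choice layer two layers later. Time reversal gives the
corresponding statement when the layer of $E'$ is plain and is preceded by
a plain layer. The second part of (D) deals with $E$ in or just before one
choice layer and $E'$ in or after a later one.

Up to time reversal, the pairs that remain lie in four consecutive layers
$UUCU$. Let $z_i$ be the labels just before $C$, with peaks at the odd
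positions. Put $c=z_1*z_2$, and let $v$ be the label at position $3$ after
$C$. Then
\[
 v=z_3*z_4\qquad\text{or}\qquad v=z_3*\bigl((z_3*z_4)*z_5\bigr),
\]
according as position $4$ is late or early. In both cases $z_1,z_2,z_3,v$
are independent and uniform. Up to a shift by an even number of positions,
the entries used in the four layers are these:
\[
\begin{array}{c|l|l}
 s&\text{position }2&\text{entries}\\\hline
 1&\text{early}&[z_1,z_2],\ [c,z_3],\ [z_1,c*z_3],\ [c*z_3,v]\\
 1&\text{late}&[z_1,z_2],\ [c,z_2*v],\ [c*(z_2*v),v]\\
 2&\text{early}&[z_2*z_3,z_4],\ [z_2,z_3]\\
 2&\text{late}&[z_2*z_3,z_4],\ [z_2,z_3],\ [z_2,v]
\end{array}
\]
An entry with index $s$ depends only on $z_s,z_{s+1},\ldots$, and its first
displayed line is a bijective function of $z_s$ when the other labels are
fixed. So this line is uniform conditional on any entry with a larger
index. Entries with the same index lie in one row of the table. There,
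each entry has a displayed line that is uniform conditional on any one
given entry before it. For example, $z_1$ is uniform conditional on
$[c,z_3]$, and $v$ is uniform conditional on $[c,z_2*v]$.

\subsection{Inside a connector}
By reflection there are two connectors to consider.

The connector $UD^\Delta U^\Delta D$ has the tokens of
Section~\ref{sec:tokens}, which move right. By reflection it also has a
second family of tokens, which move left. Each entry contains a label
carried by a token of each family at the time of its flip. If the layer of
$E$ is followed by one of the same kind, apply (D) or its reflection. If
the layer of $E'$ is preceded by one of the same kind, apply time reversal
as well.

Otherwise the two layers are equal or consecutive, or a whole run of
$\Delta$ layers lies between them. In the last case, consider the ring just
after the layer of $E$. The edge of $E$ has one token from each family, and
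all other tokens are fresh for $E$. These two tokens can only move apart,
and one of them moves $\Delta$ times. They cannot both be on the edge of
$E'$, so $E'$ contains the label of a fresh token.

In $U^\Delta ZU^\Delta$, fact (D), its time reversal and
Section~\ref{sec:carried} leave only the case in which $Z$ is twisted and
both flips lie in the three layers $UZU$. Let $z_i$ be the labels just
before $Z$. Every entry used in these layers belongs to a valley $j$ of
this ring: it consists of a label held by position $j$, one of
$z_{j-1},z_{j+1}$, and their product. It depends only on
$z_{j-1},z_j,z_{j+1}$, and it has a line that is a bijective function of
$z_j$. This deals with entries belonging to different valleys.

The entries belonging to one valley are at most five consecutive entries of
a path that alternates between the lines $z_{j-1}$ and $z_{j+1}$, as in the
example of Section~\ref{sec:rings}. These two lines are equal with
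probability $1/n$. If they are different, the path runs round a cycle of
even length at least four. A repetition then means that four of the used
entries form an intercalate, and so an entry of $A$ is used. This completes
the proof of (F).

\section{Two flips that are far apart}\label{sec:far}
For these pairs we use the randomness of the choice layers. Run two copies
of the walk from the same random labels, with fixed but possibly different
early and late choices in a phase $F$. Between layers, call a token
\emph{doubly fresh} if its pair of labels is uniform on all $n^2$
possibilities, conditional on the labels to its right in both copies. By
(C), a doubly fresh token stays so until it is broken, whatever the later
choices are.

\fact{G}{Suppose that, before some choice layer, the copies have differed
only at valleys crossed by tokens to the left of a token $T$. If in this
layer they differ at the valley that $T$ crosses, then $T$ becomes doubly
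fresh.}

Say that $T$ is at position $1$ before the layer. By (C), the two copies
have the same labels $z_1,z_2,\ldots$ there. After the layer $T$ is at
position $2$, and in both copies the labels to its right are functions of
$z_3,z_4,\ldots$. With $c=z_1*z_2$, the labels of $T$ in the early copy and
the late copy are
\[
 c*z_3\qquad\text{and}\qquad c*(z_2*v),
\]
where $v$ is again a function of $z_3,z_4,\ldots$. For fixed
$z_3,z_4,\ldots$, the first label determines $c$ and the second then
determines $z_2$. So the pair is a bijective function of $(z_1,z_2)$, which
proves (G).

The \emph{controlling phase} of a flip is its own phase, if it lies in a
phase and is not in the opening. Otherwise it is the last phase to end
before the flip. Fix the class, the outcomes of all the layers $Z$, and the
choices in the layer of the flip. Let $E'$ be the entry it uses.

\fact{H}{There is a set $S$ of early and late choices, made in the
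controlling phase and before the layer of the flip, with the following
property. If all other choices are fixed, two independent selections of $S$
give the same entry $E'$ from the same random start with probability at
most $\gamma^2$.}

By reflection we may assume that the controlling phase is $F$. First let
the flip lie in that phase or in the next connector. By
Section~\ref{sec:carried}, $E'$ contains a label carried by some token $T$
after the $R$th choice layer, with no break of $T$ in between. Let $S$
consist of the choices at the valleys that $T$ crosses in the first $R$
choice layers. The two selections differ with probability $1-2^{-R}$. In
that case (G) makes $T$ doubly fresh, and its two labels agree with
probability $1/n$.

Now let the flip lie in the next opening, and take $T_1,\ldots,T_w$ from
Section~\ref{sec:pack}. Divide the $wR$ choice layers of $F$ into $w$
consecutive groups of $R$. Let $S$ consist of the choices at the valleys
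that $T_k$ crosses in the $k$th group, for all $k$. With probability at
least $1-w2^{-R}$, the selections differ in every group. Then (G) applies
to each $T_k$ in turn, at its first difference.

Revealing the tokens from right to left now shows that the $2w$ packed
labels are jointly uniform, conditional on the labels to their right in
both copies. Condition also on the packed labels of the first copy. This
fixes its entry $E'$, and leaves the packed labels of the second copy
uniform. By (E), the two entries agree with probability at most $1/n$. This
proves (H).

\paragraph{The two estimates.}
The probability in (H) is $\mathbb E_X\sum_E\Pr_S(E'=E\mid X)^2$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:atom}
 \mathbb E_X\ \max_E\ \Pr\nolimits_S(E'=E\mid X)\le\gamma .
\end{equation}
Every flip in the second period has its controlling phase within the two
periods. Averaging over the other choices and summing over the at most
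$m^2$ pairs (step, position) gives~\eqref{eq:spread}.

Next consider two flips. If the first comes before the controlling phase of
the second, its entry does not depend on $S$, and \eqref{eq:atom} bounds the
probability that the entries coincide. Every other pair is covered by (F).
There are at most $4m^4$ pairs. Each flip uses an entry of $A$ with
probability $|A|/n^2$, and so \eqref{eq:repeat} follows.

\section{Proof of Theorems 1 and 2}\label{sec:proof}
We now return to rings. Call $X\in\Omega$ \emph{good} if two periods
started at $X$, and two periods started at $\rho X$, have both of these
properties:
\begin{enumerate}
\item any given entry is used in the second period with probability at most
$(\log n)^{-10}$;
\item the probability of using an entry twice, or of using an entry of $A$,
is at most $(\log n)^{-5/2}$.
\end{enumerate}
Since $m=(\log n)^{o(1)}$, Markov's inequality with \eqref{eq:spread} and
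\eqref{eq:repeat} shows that the proportion of rings that are not good is
at most $(\log n)^{-4/3}$.

Let $Q$ be $P$ with the rows and columns of those rings replaced by zeros.
By \eqref{eq:sym}, $Q^{\mathsf T}=\rho Q\rho$. Write $\|M\|^2$ for the sum
of the squares of the entries of a matrix $M$. Multiplication by a
permutation matrix preserves this norm, and multiplication by an average of
permutation matrices does not increase it.

\subsection*{The walk must nearly stop spreading}
Put $\eta=c_0m^{-7}$, where $c_0>0$ is a small absolute constant, and put
\[
 k=\bigl\lceil\eta^{-1}\ln(2\sqrt N)\bigr\rceil=O(m^8\log n).
\]
A walk from a uniform start is uniform after every period. For
$1\le s\le3k+1$ it therefore stays among the good rings for $s$ periods with
probability at least $1/2$. So the entries of $Q^s$ add up to at least
$N/2$, and $\|Q^s\|\ge1/2$. Also $\|Q\|\le\sqrt N$ and
$\|Q^{s+1}\|\le\|Q^sP\|\le\|Q^s\|$. Hence some $t$ with $3\le t\le3k$
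satisfies $\|Q^{t+1}\|\ge(1-\eta)\|Q^{t-2}\|$. With $W=Q^t$, this gives
\begin{equation}\label{eq:stall}
 \|WP\|\ge(1-\eta)\|W\|,\qquad\|Q^{t-2}\|\le2\|W\|.
\end{equation}

\subsection*{There are many closed walks}
A period begins with $G=D^\Delta UFU^\Delta$, followed by $Z$. Use the same
letters for their transition matrices, and put $V=WG$. By \eqref{eq:stall},
\[
 \|W\|\ge\|V\|\ge\|VZ\|\ge(1-\eta)\|W\|.
\]
Averaging over the outcomes $g$ of $G$ and $\zeta$ of $Z$, we obtain
\begin{align*}
 \mathbb E_g\|Wg-V\|^2&=\|W\|^2-\|V\|^2\le2\eta\|W\|^2,\\
 \mathbb E_\zeta\|V\zeta-VZ\|^2&=\|V\|^2-\|VZ\|^2\le2\eta\|W\|^2.
\end{align*}
The second line shows that any two of $V$, $VU$ and the $VU_j$ are within
distance $\delta=2\sqrt{2\eta(m+2)}\,\|W\|$ of each other.

Let $\kappa'_j$ act as $\kappa_j$ when $j$ is a valley and as the identity
otherwise. Then $U_j=\kappa'_jU$ and $\kappa_j=\kappa'_jU^{-1}\kappa'_jU$.
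It follows that $\|V\psi-V\|\le4\delta$ for every basic move $\psi$.

Choose an outcome $g$ with $\|Wg-V\|\le\sqrt{2\eta}\,\|W\|$. On each class,
$g$ is a product of $O(m^2)$ basic moves, and so by (B) the permutation
$g^{-1}\rho g$ is a product of $O(m^3)$. Applying the triangle inequality
to each of the six classes gives
\[
 \|W\rho-W\|\le2\|Wg-V\|+\|Vg^{-1}\rho g-V\|
 =O\bigl(m^{7/2}\sqrt\eta\bigr)\|W\|.
\]
Fix $c_0$ so that this is at most $\|W\|/4$. Since
$W^{\mathsf T}=\rho W\rho$, transposing shows that $\|\rho W-W\|$ has the
same value. Therefore $\|W^{\mathsf T}-W\|\le\|W\|/2$, and
\begin{equation}\label{eq:trace}
 \tr Q^{2t}=\sum_{X,Y}W(X,Y)\,W(Y,X)\ge\tfrac12\|W\|^2 .
\end{equation}
The left side is the total weight of the closed walks of $2t$ periods that
are at a good ring after every period. Here the \emph{weight} of a walk is
the probability of its choices.

\subsection*{Few of them repeat an entry}
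Number the periods of a closed walk cyclically. Call it \emph{bad at} $i$
if either of the following holds:
\begin{itemize}
\item periods $i+1$ and $i+2$ together use an entry twice, or use an entry
of $A$;
\item period $i+2$ shares an entry with periods $i-t+1,\ldots,i$.
\end{itemize}
Any two periods are at cyclic distance at most $t$. So a closed walk that
repeats an entry or meets $A$ is bad at some $i$.

Fix $i$. Write $\alpha$ for periods $i-t+1,\ldots,i$, leading from $Y$ to
$X$, and $\beta$ for the next two periods, leading from $X$ to $X'$. The
walk $\alpha$ uses at most $tm^2$ entries, and $X$ is good. So for each
$\alpha$, the total weight of the $\beta$ that make the walk bad at $i$ is
at most
\[
 \theta=(\log n)^{-5/2}+tm^2(\log n)^{-10}\le2(\log n)^{-5/2}.
\]
Let $\mu(\alpha,\beta)$ be the product of their weights. The closed walks
that are bad at $i$ have total weight
$b=\sum_{\text{bad}}\mu(\alpha,\beta)\,Q^{t-2}(X',Y)$. By Cauchy--Schwarz,
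\begin{align*}
 b^2&\le\Bigl(\sum_{\text{bad}}\mu(\alpha,\beta)\,W(Y,X)\Bigr)
 \Bigl(\sum_{\alpha,\beta}\mu(\alpha,\beta)\,
 \frac{Q^{t-2}(X',Y)^2}{W(Y,X)}\Bigr)\\
 &\le\theta\|W\|^2\sum_{Y,X,X'}Q^2(X,X')\,Q^{t-2}(X',Y)^2
 \ \le\ \theta\|W\|^2\|Q^{t-2}\|^2 .
\end{align*}
The last step uses the fact that the columns of $Q^2$ have sum at most one.
By \eqref{eq:stall}, the walks that are bad anywhere have total weight at
most $4t\sqrt\theta\,\|W\|^2$. Since $t\le(\log n)^{1+o(1)}$, this is less
than $\|W\|^2/2$ for large $n$.

Comparing with \eqref{eq:trace}, some closed walk uses no entry twice and
avoids $A$. By (A), its entries form a trade. The size of this trade is at
most
\[
 \boxed{2tm^2=O(m^{10}\log n)=O\bigl(\log n\,(\log\log n)^{20}\bigr).}
\]
This proves the first assertion of Theorem~\ref{thm:avoid}. For the second,
choose trades one at a time, taking $A$ to be the union of those already
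chosen. Each has at most $(\log n)^2$ entries, so at least
$n^2/(\log n)^6$ are obtained. Theorem~\ref{thm:main} follows by taking $A$
empty and increasing $K$ to cover the finitely many small orders.

\section{Allowing repeated entries, and proof of Theorem 3}
\label{sec:multi}
Form a graph whose vertices are the unordered pairs $\{p,q\}$ of distinct
entries of $L$. Let $a,b,c$ be the three types in any order. If
$p_a\ne q_a$ and $p_b\ne q_b$, join $\{p,q\}$ to $\{[p_a,q_b],[q_a,p_b]\}$
by an edge of colour $c$. A vertex has degree one if its two entries share
a line, and degree three otherwise. Put
\[
 \sigma_c(p,q)=\{p_a,p_b\}+\{q_a,q_b\}-\{p_a,q_b\}-\{q_a,p_b\}.
\]
This formal sum is zero if the edge of colour $c$ is absent, and it has
opposite values at the two ends of that edge.

Let $p',q'$ be the triples obtained by exchanging the lines of type $c$
between $p$ and $q$. Then
\begin{equation}\label{eq:exchange}
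 \partial p+\partial q-\partial p'-\partial q'
 =\sigma_a(p,q)+\sigma_b(p,q).
\end{equation}

Explore the graph from any vertex to depth $h=\lceil4\log n\rceil+2$. If we
met no cycle and at most one vertex of degree one, we would find at least
$2^{h-1}>n^4$ vertices, which is impossible. So there is a cycle, or a path
between two vertices of degree one, with at most $2h+1$ vertices.

At each of these vertices, let $a$ and $b$ be the colours of its two edges
in the cycle or path. At an end of a path, let $a$ be the colour of its
edge and $b$ any other colour. Exchange the lines of the third type. These
lines are different, so the new triples lie outside $L$. When
\eqref{eq:exchange} is summed over the vertices, the terms on the right
cancel in pairs. The new triples, of which there are at most $4h+2$,
therefore cover every pair of lines as often as the entries they came from.
This proves Theorem~\ref{thm:multi}.

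An entry may belong to several of these vertices, and then the result is
not a trade. Avoiding such repetitions is the reason that the rings in
Section~\ref{sec:walk} have growing length.

\appendix
\section{Sources and their roles}\label{app:sources}
This paper was produced by an AI model, starting from~\cite{Bean}. No
computer calculations were used. The proofs depend on no external theorem
beyond standard inequalities.

\paragraph{The problem.}
The conjecture and the closest earlier result are in Cavenagh and
Ramadurai~\cite{CR}. The bounds from \cite{DK,Cav,Sz} are quoted as they are
stated there.

\paragraph{Ideas taken from earlier work.}
Repeated twists at one position are the classical cycle switches. Building
a trade from pieces whose defects cancel along a closed walk is the method
of~\cite{CR}. Related constructions are Dr\'apal's dissections into
triangles~\cite{Dr} and the walk of Jacobson and Matthews~\cite{JM} through
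improper Latin squares. Flips are analogues of Nielsen moves on generating
tuples of a group.

The choice of $t$ in Section~\ref{sec:proof} is the usual pigeonhole
argument for a time at which growth is slow. The bound on closed walks with
a repetition is a weighted form of Janzer's argument for rainbow
cycles~\cite{Janzer}, applied here to a walk that is only approximately
reversible. Section~\ref{sec:multi} uses the Moore bound argument for
girth, and for the addition table of the integers its graph is closely
related to Conway's topograph~\cite{Conway}.

\end{document}
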